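\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\om}{\omega}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Sl}{\mathrm{sl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ph}{\varphi}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\he}{\mathsf{e}}
\newcommand{\hf}{\mathsf{f}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\hx}{\mathsf{x}}
\newcommand{\hy}{\mathsf{y}}
\newcommand{\hz}{\mathsf{z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title[Unitary dual of the modular double]
{Unitary dual of the modular double of $U_q(\Sl(2,\R))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all unitary representations of the modular double of
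$U_q(\Sl(2,\R))$, $q=e^{i\pi\tau}$, and of the quantum group
$\mathrm{SL}_b^+(2,\R)$, $b^2=\tau$, both for $\tau>0$ and for
$|\tau|=1$, $\tau\ne-1$. The irreducible ones are the trivial
representation, the continuous series and the complementary series, as
conjectured by Maz\'a\v{c}. The discrete series proposed by Faddeev needs
a different scalar product. After this correction each discrete spin gives
one representation, which belongs to the continuous series.
\end{abstract}

\maketitle

\section{Introduction}

The modular double \cite{F1} joins two copies of $U_q(\Sl(2))$ with
parameters $q=e^{i\pi\tau}$ and $\tilde q=e^{i\pi/\tau}$. Its noncompact
real form is defined in two regimes. Putting $\tau=b^2$ and using the
symmetry $b\mapsto1/b$, we write them as follows.

Regime I: $0<b\le1$.

Regime II: $b=e^{i\theta}$, $0<\theta<\pi/2$.

In both cases the number $\mu=(b+b^{-1})/2$ is positive.

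Three series of unitary representations have been proposed. The continuous
series, with real spin $a$, goes back to \cite{Sch}, \cite{PT}, \cite{KLS}.
For regime II Faddeev \cite{F2} proposed a discrete series with spin
$a=-in\mu$, $n=1,2,\ldots$. He obtained a nonnegative kernel for the scalar
product, whose zeros cut the plane into $n$ domains, and conjectured that
these domains give inequivalent representations. Recently Maz\'a\v{c}
\cite{M} found a complementary series with $a\in i(0,\mu)$. He conjectured
\cite[Conjecture 6.7]{M} that, with the continuous series and the trivial
representation, it exhausts the unitary dual of the quantum group
$\mathrm{SL}_b^+(2,\R)$, for which the modular double serves as the Lie
algebra.

In this paper we give the complete list in both regimes. Every unitary
representation is a direct integral of irreducible ones, and these are the
trivial representation and one representation $\pi_a$ for each
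$$
a\in[0,\infty)\cup i(0,\mu)
$$
(Theorems \ref{T1} and \ref{T2}). This proves the conjecture of \cite{M}.
Roots of unity are included, and nothing is assumed about the Casimir.

We also settle the question of the discrete series (Theorem \ref{T3}). The
integrals over the domains of \cite{F2} do not give invariant scalar
products on the test functions. An invariant scalar product exists on a
submodule of codimension $n^2$, and the resulting representation is
$\pi_a$ with the real spin $a=n\sin\theta$. It is the only nontrivial
irreducible representation with this Casimir, so the conjectured $n$
representations reduce to one.

Several ideas come from earlier work. The realization in which one
generator is a pure shift is the Whittaker model of \cite{KLS}, \cite{NT}.
Relation \eqref{pent} below is of the generalized pentagon type, compare
\cite{Ip2}. Commutativity is obtained by Gelfand's trick with an
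anti-involution. Lemma \ref{Lexp} is a version of a theorem of Woronowicz
\cite{W}; such theorems were applied to representations of the quantum
$ax+b$ and $az+b$ groups in \cite{Ro}, \cite{PS}. We prove it here because
we need it for all $b$. The factorization of representations of a double
goes back to \cite{PW}, and the Gauss formula \eqref{U} is discussed for
the modular double in \cite{Me}.

Section 2 collects the tools. In Section 3 we define unitary
representations and construct the $\pi_a$, and in Section 4 we show that
there are no others. Section 5 passes to the quantum group, and Section 6
treats the discrete series.

\section{Warm up---the dilogarithm}

Put
$$
\om=\frac{i}{2b},\qquad \om'=\frac{ib}{2},\qquad
\om''=\om+\om'=i\mu,\qquad \beta=\RE b .
$$
Then $0<\beta\le\mu$ and $\RE b^{-1}=2\mu-\beta$. Let $\Sigma$ be the strip
$-\beta\le\IM z\le0$. Hilbert spaces are separable, and scalar products are
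antilinear in the first argument. In $L_2(\R)$ we use the operator $X$ of
multiplication by $x$, the operator $P=(2\pi i)^{-1}d/dx$, and the Fourier
transform $\hat\psi(y)=\int e^{-2\pi ixy}\psi(x)dx$.

The noncompact dilogarithm, $\gamma(-z)$ in the notation of \cite{F2}, is
$$
\ph(z)=\exp\Big(\frac14\int_{\R+i0}
\frac{e^{-2izw}}{\sinh(bw)\sinh(w/b)}\frac{dw}{w}\Big),
\qquad|\IM z|<\mu .
$$
We use the following known properties, see the appendix of \cite{FKV}. The
function $\ph$ is meromorphic and is unchanged by $b\mapsto1/b$. Its poles,
counted with multiplicity, are $\om''+2j\om+2l\om'$ with integers
$j,l\ge0$, and its zeros are the opposite points. It satisfies
\begin{gather}
\ph(z-ib)=(1+q^{-1}e^{2\pi bz})\ph(z),\label{fe}\\
\overline{\ph(\bar z)}\ph(z)=1,\qquad
\ph(z)\ph(-z)=\ph(0)^2e^{i\pi z^2},\label{inv}\\
\ph(P)\ph(X)=\ph(X)\ph(P+X)\ph(P).\label{five}
\end{gather}
Its Fourier transform, as a tempered distribution, is
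\begin{equation}\label{four}
\hat\ph(\lambda)=\mathrm{const}\cdot
e^{2\pi\mu\lambda}/\ph(\lambda-i\mu+i0).
\end{equation}
Finally, $\ph(z)\to1$ as $\RE z\to-\infty$, uniformly in horizontal strips.
For $b\ne1$ a shift of the contour and \eqref{fe} give there
$\ph(z)=1+O(e^{2\pi\beta\RE z})$. By \eqref{inv}, $\ph^{\pm1}$ grow at most
exponentially at the ends of any horizontal strip, and
$|\ph(z)|\le C(1+e^{2\pi\beta\RE z})$ in $\Sigma$.

By an \emph{extended} self-adjoint operator we mean a spectral measure on
$[-\infty,\infty)$. At the point $-\infty$ we give $\ph(y)$ the value $1$
and $e^{2\pi by}$ the value $0$. The functions $\ph(s+\cdot)$ with rational
$s$ separate the points of $[-\infty,\infty)$. Hence such an operator $A$
is determined by the unitaries $\ph(s+A)$.

A pair $(A,B)$ of self-adjoint operators is \emph{canonical} if
$e^{2\pi isB}Ae^{-2\pi isB}=A-s$ for real $s$. By the Stone--von Neumann
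theorem it is a multiple of $(P,X)$. For such a pair put
\begin{equation}\label{box}
A\boxplus B=\ph(A-B)\,B\,\ph(A-B)^{-1}=\ph(B-A)^{-1}A\,\ph(B-A).
\end{equation}
The two expressions agree by \eqref{inv}, and \eqref{five} gives
\begin{equation}\label{exp}
\ph(s+A\boxplus B)=\ph(s+B)\ph(s+A),\qquad s\in\R .
\end{equation}

Let $\cD$ be the space of entire functions which decrease faster than any
exponential in every horizontal strip. It is preserved by the Fourier
transform, by complex shifts, and by multiplication by polynomials,
exponentials and $e^{\pm i\pi x^2}$. It is a core for the normal operator
$e^{2\pi bP}$, which acts as $\psi(x)\mapsto\psi(x-ib)$.

\begin{lemma}\label{Lcore}
Let $m$ be holomorphic near $\Sigma$, with finitely many zeros in $\Sigma$,
all on its boundary. Suppose that $m^{\pm1}$ grow at most exponentially at
the ends of $\Sigma$. Then $m\cD$ is a core for $e^{2\pi bP}$ and for its
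adjoint.
\end{lemma}

\begin{proof}
The graph norm of both operators is the $L_2$ norm on the boundary of
$\Sigma$. Let $z_j$ be the zeros of $m$, and let $z_j^\epsilon$ be these
points moved vertically out of $\Sigma$ by $\epsilon$. For $\psi\in\cD$ the
functions $\psi_\epsilon=\psi\prod(z-z_j)/(z-z_j^\epsilon)$ tend to $\psi$
in the graph norm, by dominated convergence. The function $\psi_\epsilon/m$
is holomorphic near $\Sigma$ and decreases in $\Sigma$ faster than any
exponential. Its convolutions with narrow Gaussians lie in $\cD$ and tend
to it on both boundary lines, in $L_2$ with any exponential weight. So the
closure of $m\cD$ contains $\cD$.
\end{proof}

For the pair $(A,B)=(P,P+X)$ we have $A\boxplus B=\ph(X)^{-1}P\ph(X)$.
Lemma \ref{Lcore} with $m=\ph$ and equation \eqref{fe} show that
\begin{equation}\label{sum}
e^{2\pi b(A\boxplus B)}=e^{2\pi bA}+e^{2\pi bB}\quad\text{on }\cD,
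\end{equation}
and that $\cD$ is a core for the left-hand side. The same holds with
$\bar b$ in place of $b$. It also holds for the pairs $(P,t+X)$ and
$(t-X,P)$, $t\in\R$, which are conjugate to $(P,P+X)$ by unitaries
preserving $\cD$.

We say that a bounded function $R$ solves $R(x-ib)=k(x)R(x)$ \emph{weakly}
if $\int R(x)\psi(x+ib)dx=\int k(x)R(x)\psi(x)dx$ for all $\psi\in\cD$. The
restriction on the spin will come from the next lemma.

\begin{lemma}\label{Ldiff}
Let $\Pi$ be a polynomial of degree $d$ with $\Pi(0)=1$. Let $R$ be a
measurable function on $\R$ with $|R|=1$, which solves weakly
$$
R(x-ib)=\Pi(q^{-1}e^{2\pi bx})R(x).
$$
Then $R(x)=c\prod_{j=1}^d\ph(x-a_j)$, where $|c|=1$,
$\Pi(v)=\prod(1+e^{-2\pi ba_j}v)$ and $|\IM a_j|<\mu$. The collection
$\{a_j\}$ is determined by $R$ and is invariant under complex conjugation.
\end{lemma}

\begin{proof}
The equation says that $e^{-x^2}R$ lies in the domain of $e^{2\pi bP}$. By
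the Paley--Wiener theorem it extends to a function of the Hardy class in
$\Sigma$, and the equation holds for the boundary values. These are
bounded, so $e^{-z^2}R(z)$ is bounded in $\Sigma$.

The factorization of $\Pi$ defines the $a_j$ modulo $i/b$. Choose them at
first with $-\mu\le\IM a_j<\mu-\beta$, and put $R_0(z)=\prod\ph(z-a_j)$.
The zeros of $R_0$ lie below $\Sigma$, and its poles lie in $\IM z\ge0$. So
$\rho=R/R_0$ is holomorphic inside $\Sigma$, and its boundary values
satisfy $\rho(x-ib)=\rho(x)$. By Morera's theorem $\rho$ extends to an
entire function with period $ib$, that is, to a Laurent series in
$e^{2\pi z/b}$. On the boundary of $\Sigma$, $|\rho|$ tends to $1$ at the
left end and grows at most exponentially at the right end. By the
Phragm\'en--Lindel\"of principle the same bounds hold in $\Sigma$. Thus
$\rho$ is a polynomial in $e^{2\pi z/b}$ with constant term $c$, $|c|=1$.

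Now $R=\rho R_0$ is meromorphic and has no poles in $\IM z\le0$. Since
$\overline{R(\bar z)}R(z)=1$, it has no zeros in $\IM z\ge0$. Each root of
our polynomial gives a zero of $\rho$ in the strip $0\le\IM z<\beta$, and
this zero must be cancelled by a pole of $R_0$. The only pole of
$\ph(z-a_j)$ that can lie in this strip is $a_j+i\mu$. Therefore
$$
\rho(z)=c\prod_{j\in S}\big(1-e^{2\pi(z-a_j-i\mu)/b}\big)
=c\prod_{j\in S}\frac{\ph(z-a_j-i/b)}{\ph(z-a_j)}
$$
for a set $S$ of indices with $\IM a_j<\beta-\mu$. Replacing $a_j$ by
$a_j+i/b$ for $j\in S$, we get $R=c\prod\ph(z-a_j)$ with
$-\mu\le\IM a_j<\mu$.

The zeros of these factors lie in $\IM z<0$ and their poles in $\IM z\ge0$,
so nothing cancels. As $R$ has no real poles, $\IM a_j>-\mu$. A zero of $R$
with the largest imaginary part has the form $a_j-i\mu$. Removing this
factor and repeating, we recover all the $a_j$ from $R$. Finally,
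\eqref{inv} and $|R|=1$ give $R=c\prod\ph(z-\bar a_j)$, so
$\{\bar a_j\}=\{a_j\}$.
\end{proof}

\begin{lemma}\label{Lexp}
Let $\Psi$ be a measurable function on $\R$ whose values are unitary
operators in a Hilbert space $H$. If $\Psi(X)\Psi(P)=\Psi(P\boxplus X)$ in
$H\otimes L_2(\R)$, then $\Psi(x)=\ph(A+x)$ almost everywhere, for a unique
extended self-adjoint operator $A$ in $H$.
\end{lemma}

\begin{proof}
The antiunitary involution $J\psi=\overline{\hat\psi}$ interchanges $X$ and
$P$. By \eqref{box} it commutes with $P\boxplus X$. Hence the bilinear form
$(J\chi,g(P\boxplus X)\psi)$ is symmetric for any bounded scalar function
$g$. Taking for $g$ the matrix elements of $\Psi$, we see that
\begin{equation}\label{bil}
\iint\hat\chi(x)\hat\psi(y)e^{2\pi ixy}\,\Psi(x)\Psi(y)\,dxdy
\end{equation}
is symmetric in $\chi,\psi\in\cD$. So $\Psi(x)$ and $\Psi(y)$ commute for
almost all $(x,y)$. Decomposing $H$ into a direct integral, we may assume
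that $\Psi$ is scalar.

The form \eqref{bil} takes the same value whether we apply
$e^{2\pi b(P\boxplus X)}$ to $\chi$ or to $\psi$. By \eqref{sum} this means
that
\begin{multline*}
\iint\Psi(x)\Psi(y)e^{2\pi ixy}\big[(e^{2\pi bx}-e^{2\pi by})k(x,y)\\
+k(x+ib,y)-k(x,y+ib)\big]dxdy=0
\end{multline*}
for all products $k=\chi(x)\psi(y)$ of functions from $\cD$. We may also
take $k=e^{-2\pi ixy}\chi(x)\psi(y)$. Indeed, $e^{-2\pi ixy}$ is the limit
of $e^{-i\pi x^2-i\pi y^2}e^{(i\pi-\epsilon)(x-y)^2}$, and the last factor
is an integral of the products $e^{i\xi x}e^{-i\xi y}$ with a Gaussian
weight. For this $k$ the identity becomes
\begin{multline*}
\int\Psi(x)\big(\chi(x+ib)-\chi(x)\big)dx\int e^{2\pi by}\Psi(y)\psi(y)dy\\
=\int e^{2\pi bx}\Psi(x)\chi(x)dx\int\Psi(y)\big(\psi(y+ib)-\psi(y)\big)dy .
\end{multline*}
Fix $\psi$ so that the second integral equals $1$. Then
$\Psi(x-ib)=(1+\kappa e^{2\pi bx})\Psi(x)$ weakly, with a constant
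$\kappa$. By Lemma \ref{Ldiff} with $d\le1$, $\Psi(x)=c\,\ph(x+a)$ with
$a\in[-\infty,\infty)$. By \eqref{exp}, $c^2=c$, so $c=1$.
\end{proof}

\section{The continuous and complementary series}

The generators of the modular double satisfy
$$
KE=q^2EK,\qquad KF=q^{-2}FK,\qquad EF-FE=\frac{K-K^{-1}}{q-q^{-1}},
$$
and commute with $\tilde E,\tilde F,\tilde K$, which satisfy the same
relations with $\tilde q$. We write $E=i\cE/(q-q^{-1})$,
$F=i\cF/(q-q^{-1})$, and similarly for the dual generators. The Casimir is
$C=qK+q^{-1}K^{-1}-\cF\cE$.

The two halves of the double are tied by the rule that
$\tilde K,\tilde\cE,\tilde\cF$ are the powers $1/\tau$ of $K,\cE,\cF$. So
we put
$$
K=e^{2\pi b\hh},\qquad \cE=e^{2\pi b\he},\qquad \cF=e^{2\pi b\hf}
$$
with self-adjoint exponents, and obtain the dual generators by
$b\mapsto1/b$. In regime I all six operators are then nonnegative, and in
regime II we have $K^*=\tilde K$, $E^*=\tilde E$, $F^*=\tilde F$. As usual
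for unbounded operators, the relations are imposed in integrated form.

\begin{definition}
A \emph{unitary representation} of the modular double consists of a
self-adjoint operator $\hh$ and extended self-adjoint operators $\he,\hf$
in a Hilbert space $H$ such that, for all real $s,t$,
\begin{gather}
e^{2\pi is\hh}\,\he\,e^{-2\pi is\hh}=\he-s,\qquad
e^{2\pi is\hh}\,\hf\,e^{-2\pi is\hh}=\hf+s,\label{weyl}\\
\ph(\he+s)\ph(s+t-\hh)\ph(\hf+t)=\ph(\hf+t)\ph(s+t+\hh)\ph(\he+s).
\label{pent}
\end{gather}
The \emph{trivial} representation is $H=\mathbb C$, $\hh=0$,
$\he=\hf=-\infty$.
\end{definition}

Two facts justify \eqref{pent}. For a scalar Casimir it follows from the
ordinary relations on cores (Proposition \ref{Pinf}). In general it is
exactly the condition for a representation of the quantum group
(Theorem \ref{T2}).

Assume \eqref{weyl} and let us rewrite \eqref{pent}. The subspace $H_0$ on
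which $\he=-\infty$ reduces $\hh$. Put $A_\pm=t\pm\hh$ on $H_0$, and
$$
A_+=\he\boxplus(t+\hh),\qquad A_-=(t-\hh)\boxplus\he
$$
on its complement. Let $T_t=\ph(\hf+t)$. By \eqref{exp}, relation
\eqref{pent} reads $\ph(s+A_-)T_t=T_t\ph(s+A_+)$. It is therefore
equivalent to
\begin{equation}\label{int}
T_tA_+T_t^{-1}=A_-,\qquad t\in\R .
\end{equation}

Suppose now that $\he$ and $\hf$ do not take the value $-\infty$. Then
$(\he,\hh)$ and $(-\hf,\hh)$ are canonical pairs of the same multiplicity,
namely the spectral multiplicity of $\hh$. So we may take
\begin{equation}\label{norm}
H=L_2(\R,N),\qquad \hh=X,\qquad\he=P,\qquad\hf=-R(X)PR(X)^{-1},
\end{equation}
where $R(x)$ is a measurable family of unitary operators in a Hilbert space
$N$. Let $\cD_N$ be the algebraic tensor product of $\cD$ and $N$. By
\eqref{sum}, relation \eqref{int} implies
\begin{equation}\label{half}
\cE T_t-T_t\cE=e^{2\pi bt}\,(T_tK-K^{-1}T_t)
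\end{equation}
in the sense of forms on $\cD_N$. This means that we take matrix elements
between vectors of $\cD_N$ and move the unbounded left factors, as
adjoints, to the first vector.

Conversely, \eqref{half} implies \eqref{int}. Indeed, $\cD_N$ is a core for
$e^{2\pi bA_+}$ and for the adjoint of $e^{2\pi bA_-}$, so \eqref{half}
gives $T_te^{2\pi bA_+}T_t^{-1}\subset e^{2\pi bA_-}$. A normal operator
has no proper normal extension, and $e^{2\pi by}$ is injective on $\R$.

\begin{proposition}\label{Pinf}
Let $b\ne1$, and let self-adjoint operators $\hh,\he,\hf$ satisfy
\eqref{weyl}. Put $L_\pm=q^{\pm1}K+q^{\mp1}K^{-1}+c$ with $c\in\mathbb C$.
If $\cF\cE=L_+$ on some core of $\cE$ and $\cE\cF=L_-$ on some core of
$\cF$, then \eqref{pent} holds.
\end{proposition}

\begin{proof}
Use the realization \eqref{norm}. For $\eta\in R\cD_N$ the equality
$(\cF^*\eta,\cE\psi)=(L_+^*\eta,\psi)$ extends from the given core to all
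$\psi$ in the domain of $\cE$. As $R\cD_N$ is a core for $\cF^*$, we get
$\cF\cE=L_+$ on $\cD_N$. In the same way
$(\cE^*\chi,\cF\eta)=(L_-^*\chi,\eta)$ for $\chi\in\cD_N$ and all $\eta$ in
the domain of $\cF$.

Write $T_t-1=\cF\,m(\hf)$, where $m(y)=e^{-2\pi by}(\ph(y+t)-1)$ is bounded
and holomorphic in $\Sigma$. Then, as forms on $\cD_N$,
$$
\cE T_t-T_t\cE=L_-m(\hf)-m(\hf)L_+ .
$$
Analytic continuation of \eqref{weyl} to $s=-ib$ gives
$$
Km(\hf)=m(\hf-ib)K,\qquad m(\hf)K^{-1}=K^{-1}m(\hf-ib).
$$
So the right-hand side equals $m_1(\hf)K-K^{-1}m_1(\hf)$, where
$m_1(y)=q^{-1}m(y-ib)-qm(y)$. By \eqref{fe},
$m_1(y)=e^{2\pi bt}\ph(y+t)$. This is \eqref{half}.
\end{proof}

Now put
$$
R_a(x)=e^{-i\pi x^2}\ph(x+a)\ph(x-a),\qquad Z=e^{2\pi ba},\qquad
w(x)=q^{-1}e^{2\pi bx}+qe^{-2\pi bx}.
$$
By \eqref{fe},
\begin{equation}\label{Req}
R_a(x-ib)=\big(w(x)+Z+Z^{-1}\big)R_a(x).
\end{equation}
For $a\in\R\cup i(-\mu,\mu)$ we have $|R_a|=1$ on $\R$. Denote by
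$\pi_a=\pi_{-a}$ the triple \eqref{norm} with $N=\mathbb C$ and $R=R_a$.

The function $R_a$ has no poles in $\IM z\le0$, and $1/R_a$ has none in
$\IM z\ge0$. Hence \eqref{Req} gives $\cF\cE=L_+$ on $\cD$ and
$\cE\cF=L_-$ on $R_a\cD$, with $c=Z+Z^{-1}$. For $b\ne1$, Proposition
\ref{Pinf} shows that $\pi_a$ is a unitary representation, with
$C=-(Z+Z^{-1})$. For $b=1$ we let $b\uparrow1$ with $a$ fixed; all factors
in \eqref{pent} converge strongly.

To compare with the usual formulas, recall that in \cite{F2}
$$
\cE=v+Zu^{-1},\qquad\cF=u+Z^{-1}v^{-1},\qquad K=q^{-1}uv,
$$
where $uf(z)=e^{-2\pi bz}f(z)$ and $vf(z)=f(z+ib)$. The substitution
\begin{equation}\label{subst}
f(z)=e^{-i\pi z^2}\hat\chi(z)
\end{equation}
preserves $\cD$. It turns $K$ into multiplication by $e^{2\pi bx}$ and
gives
\begin{equation}\label{mod}
\begin{aligned}
\cE\chi(x)&=(Z+q^{-1}e^{2\pi bx})\,\chi(x-ib),\\
\cF\chi(x)&=(1+Z^{-1}q^{-1}e^{-2\pi bx})\,\chi(x+ib).
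\end{aligned}
\end{equation}
With their duals these formulas make $\cD$ a module for every complex $a$.
Put
\begin{equation}\label{ma}
m_a(x)=e^{2\pi iax}\ph(x-a),\qquad\text{so that}\quad
m_a(x)/R_a(x)=\mathrm{const}\cdot\ph(-x-a).
\end{equation}
By \eqref{fe}, the map $\chi\mapsto m_a\chi$ carries \eqref{mod} into the
shift by $-ib$ and into the shift by $ib$ conjugated by $R_a$. The same is
true for the duals. For $a\in\R\cup i(-\mu,0)$, Lemma \ref{Lcore} and its
mirror image show that $m_a\cD$ is a core for the operators $\cE$ and $\cF$
of $\pi_a$. Thus $\pi_a$ is the continuous series for real $a$. For
imaginary $a$ it is the continuation of this series in the spin, with the
weight $|m_a|^2$ in the scalar product, that is, the complementary series.

\section{Completeness of the list}

\begin{theorem}\label{T1}
In both regimes, the trivial representation and the representations
$\pi_a$ with $a\in[0,\infty)\cup i(0,\mu)$ are irreducible and pairwise
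inequivalent. Every unitary representation of the modular double is a
direct integral of their multiples, and every irreducible one is equivalent
to one of them.
\end{theorem}

\begin{proof}
An operator intertwining $\pi_a$ and $\pi_{a'}$ commutes with $X$ and $P$,
so it is a scalar. If it is not zero, then $R_a/R_{a'}$ is constant, and
$a'=\pm a$ by the uniqueness in Lemma \ref{Ldiff}. This proves the first
statement. Now take an arbitrary representation.

\emph{Step 1: the trivial part.} Let $p$ be the projection onto $H_0$. By
\eqref{int}, $pT_tp\,e^{is\hh}=e^{-is\hh}\,pT_tp$. As $t\to-\infty$,
$T_t\to1$ strongly, so $\hh=0$ on $H_0$. On the complement $\hh$ belongs to
a canonical pair and has no eigenvectors. Thus $H_0=\ker\hh$. The
definition is symmetric under $(\hh,\he,\hf)\mapsto(-\hh,\hf,\he)$, so
$\ker\hh$ is also the subspace on which $\hf=-\infty$. It carries a
multiple of the trivial representation. We remove it and assume
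\eqref{norm}.

\emph{Step 2: Gaussian functions of $\hf$.} Let
$\hat g(\lambda)=e^{-\epsilon\lambda^2}$, and define $\alpha$ by
$$
\int\alpha(t)e^{2\pi i\lambda t}dt=\hat g(\lambda)/\hat\ph(\lambda).
$$
By \eqref{four} the right-hand side is holomorphic for $\IM\lambda<2\mu$,
with Gaussian decay in strips. Since $\beta<2\mu$, the function
$e^{2\pi\beta|t|}\alpha(t)$ is integrable. We have
$g(y)=\int\alpha(t)\ph(y+t)dt$ for real $y$, and by continuation for
$y\in\Sigma$. So by \eqref{fe}
$$
g_1(y):=\int\alpha(t)e^{2\pi bt}\ph(y+t)dt
=qe^{-2\pi by}\big(g(y-ib)-g(y)\big).
$$
Put $G(x,y)=R(x)R(y)^{-1}$. The operators $g(\hf)=\int\alpha(t)T_tdt$ and
$g_1(\hf)=\int\alpha(t)e^{2\pi bt}T_tdt$ have the kernels
\begin{equation}\label{ker}
\hat g(x-y)G(x,y),\qquad
(q^{-1}e^{2\pi b(x-y)}-q)\,\hat g(x-y-ib)G(x,y).
\end{equation}

\emph{Step 3: the values of $R$ commute.} The operators $A_\pm$ act only on
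the factor $L_2(\R)$, where they have simple spectrum. The antiunitary
involution $J\psi(x)=\overline{\psi(-x)}$ fixes $P$ and changes the sign of
$X$. By \eqref{box}, $JA_+J=A_-$.

Let $S$ be the operator in $L_2(\R)$ obtained by taking a matrix element of
$T_t$ between two vectors of $N$. By \eqref{int} the antilinear operator
$JS$ commutes with the spectral projections of $A_+$. In the spectral
representation of $A_+$ it is therefore complex conjugation followed by
multiplication by a function. Hence $(\chi,JS\psi)=(\psi,JS\chi)$, which
says that the bilinear form $\int\chi(-x)(S\psi)(x)dx$ is symmetric.
Integrating against $\alpha(t)$ and using \eqref{ker}, we obtain
\begin{equation}\label{symm}
R(-x)R(y)^{-1}=R(-y)R(x)^{-1}
\end{equation}
for almost all $(x,y)$.

Choose $y_0$ for which this holds for almost all $x$. Multiplication of $R$
on the right by a constant unitary does not change $\hf$, so we may assume
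$R(y_0)=1$. Then $R(-x)=R(-y_0)R(x)^{-1}$, and \eqref{symm} becomes
$R(x)R(y)=R(y)R(x)$.

Thus almost all values of $R$ lie in a commutative von Neumann algebra,
which commutes with the representation. Diagonalize it. In almost every
fibre $R$ is scalar and \eqref{pent} holds for rational, hence for all,
$s$ and $t$. If the representation is irreducible, this algebra consists of
scalars and $\dim N=1$. It remains to treat the case $N=\mathbb C$.

\emph{Step 4: the scalar case.} Integrating \eqref{half} against
$\alpha(t)$ gives
$$
\cE g(\hf)-g(\hf)\cE=g_1(\hf)K-K^{-1}g_1(\hf)
$$
as forms on $\cD$. Insert \eqref{ker}, let $\epsilon\to0$, and note that
$$
(q^{-1}e^{2\pi b(x-y)}-q)(e^{2\pi by}-e^{-2\pi bx})=w(x)-w(y+ib).
$$
By dominated convergence we get, for $\chi,\psi\in\cD$,
\begin{multline*}
\int R(x)\big(\chi(x+ib)-w(x)\chi(x)\big)dx\int\frac{\psi(y)}{R(y)}dy\\
=\int R(x)\chi(x)dx\int\frac{\psi(y-ib)-w(y+ib)\psi(y)}{R(y)}dy .
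\end{multline*}
Fix $\psi$ so that the second integral equals $1$. Then
$R(x-ib)=(w(x)+c)R(x)$ weakly, with a constant $c$. So $e^{i\pi x^2}R$
satisfies the hypothesis of Lemma \ref{Ldiff} with $\Pi(v)=1+cv+v^2$.

The pair $\{a_1,a_2\}$ is invariant under conjugation, so $a_1+a_2$ is
real. Also $e^{2\pi b(a_1+a_2)}=1$, whence $a_2=-a_1$. Then $a=a_1$
satisfies $\bar a=\pm a$ and $|\IM a|<\mu$, and $R$ is a constant multiple
of $R_a$. The spin depends measurably on the fibre, because
$a\mapsto R_a(x)/R_a(y)$ is continuous and injective on
$[0,\infty)\cup i(0,\mu)$.
\end{proof}

\section{The quantum group}

The quantum group $\mathrm{SL}_b^+(2,\R)$ quantizes the unimodular matrices
with positive entries, see \cite{Ip1}, \cite{DSSV}, \cite{M}. We use only
its algebra of functions and its coproduct, and do not need the Haar
weight.

In Gauss coordinates the algebra is
$M=B(L_2(\R))\,\bar\otimes\,L_\infty(\R)$, generated by
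$$
\hz=X\otimes1,\qquad\hx=P\otimes1,\qquad\hy=P\otimes1+1\otimes X .
$$
So $\hx$ and $\hy$ commute, and the pairs $(\hx,\hz)$, $(\hy,\hz)$ are
canonical. Real shifts of the three coordinates are automorphisms of $M$.
An element invariant under the shifts of two coordinates is a function of
the third. The matrix entries are $g_{jk}=e^{2\pi b\ell_{jk}}$, where
$$
\ell_{11}=-\tfrac{\hz}{2},\quad\ell_{12}=\hx-\tfrac{\hz}{2},\quad
\ell_{21}=\hy-\tfrac{\hz}{2},\quad
\ell_{22}=(\hx+\hy-\tfrac{\hz}{2})\boxplus\tfrac{\hz}{2}.
$$
The last formula expresses that the quantum determinant is $1$. The
coproduct is $\Delta g_{jk}=g_{j1}\otimes g_{1k}+g_{j2}\otimes g_{2k}$, the
sum being understood as in \eqref{sum}.

Let subscripts $1,2$ on the coordinates denote the factors of
$M\bar\otimes M$. For $jk=11,12,21$ the exponents of the two summands form
a canonical pair $(A,B)$, with $B-A$ equal respectively to
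$$
\hx_1+\hy_2,\qquad\hx_1+\big(\hy_2\boxplus(\hz_2-\hx_2)\big),\qquad
\hy_2+\big(\hx_1\boxplus(\hz_1-\hy_1)\big).
$$
Factorizing $\ph(B-A)$ in \eqref{box} by \eqref{exp}, we find that
$\Delta=\Ad\Omega\circ\Delta_0$, where $\Omega=\ph(\hx_1+\hy_2)^{-1}$ and
$$
\Delta_0\hx=\hx_2\boxplus(\hx_1+\hz_2),\qquad
\Delta_0\hy=\hy_1\boxplus(\hy_2+\hz_1),\qquad
\Delta_0\hz=\hz_1+\hz_2 .
$$
Let $\delta$ send $\hx,\hy,\hz$ to $\hx_2$, $\hy_2+\hz_1$, $\hz_2+\hz_1$,
and put
$$
V_+=\ph(\hx_1+\hz_2-\hx_2)^{-1},\qquad V_-=\ph(\hy_1-\hz_1-\hy_2).
$$
Here $V_+$ commutes with $V_-,\delta\hy,\delta\hz$, and $V_-$ commutes with
$\delta\hx,\delta\hz$. Hence
\begin{equation}\label{cop}
\Delta=\Ad(\Omega V_+V_-)\circ\delta .
\end{equation}
A unitary representation of $\mathrm{SL}_b^+(2,\R)$ in $H$ is a unitary
$U\in B(H)\bar\otimes M$ with $\Delta U=U_1U_2$.

\begin{theorem}\label{T2}
In both regimes the formula
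\begin{equation}\label{U}
U=\ph(\hf+\hy)^{-1}\,e^{2\pi i\hh\hz}\,\ph(\he+\hx)
\end{equation}
gives a bijection, preserving intertwiners, between the unitary
representations of the modular double and those of
$\mathrm{SL}_b^+(2,\R)$. In particular, the unitary dual of
$\mathrm{SL}_b^+(2,\R)$ consists of the trivial representation, the
continuous series and the complementary series.
\end{theorem}

\begin{proof}
Let $\Delta U=U_1U_2$. Denote by $U^{s,r}$ the image of $U$ under the shift
of $\hx$ by $s$ and of $\hy$ by $r$. Apply this shift to the first factor
in \eqref{cop}. It does not change $\delta U$. The shifted $\Omega$ and
$V_+$ tend strongly to $1$ as $s\to-\infty$, and the shifted $V_-$ does so
as $r\to-\infty$. So $U^{s,r}$ extends to a strongly continuous unitary
family on $[-\infty,\infty)^2$. Put
$$
d=U^{-\infty,-\infty},\qquad U^+=U^{0,-\infty},\qquad U^-=U^{-\infty,0},
\qquad Y=\Omega V_+ .
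$$
The limits give $\delta U=d_1U_2$, and then
\begin{equation}\label{three}
\begin{gathered}
U^-_1U_2=V_-d_1U_2V_-^{-1},\qquad U^+_1U_2=Yd_1U_2Y^{-1},\\
U_1U_2=YU_1^-U_2Y^{-1}.
\end{gathered}
\end{equation}

The element $d$ is invariant under the shifts of $\hx$ and $\hy$, so
$d=d(\hz)$. Let $\lambda_s$ shift $\hy$ and $\hz$ by $s$, and let $\rho_s$
shift $\hx$ and $\hz$ by $s$. The equality $\delta U=d_1U_2$ says that
$\lambda_sU=d(s)U$ for almost all $s$. Hence $d$ agrees almost everywhere
with a strongly continuous unitary group, $d(s)=e^{2\pi is\hh}$. By
\eqref{cop}, $\rho_s\otimes\lambda_{-s}$ fixes $\Delta U$. Thus
\begin{equation}\label{cov}
\lambda_sU=d(s)U,\qquad\rho_sU=Ud(s).
\end{equation}

These equalities pass to the limits $U^\pm$. So $d^{-1}U^+$ is invariant
under $\lambda_s$ and the shifts of $\hy$, while $U^-d^{-1}$ is invariant
under $\rho_s$ and the shifts of $\hx$. We may therefore write
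$U^+=d\,\Psi_+(\hx)$ and $U^-=\Psi_-(\hy)^{-1}d$. Since $\Psi_-(\hy_1)$
commutes with $Y$, the last two equalities in \eqref{three} give
$$
U=\Psi_-(\hy)^{-1}d\,\Psi_+(\hx).
$$
Now \eqref{cov} reads
\begin{equation}\label{cov2}
\Psi_\pm(x+s)=d(\mp s)\Psi_\pm(x)d(\pm s).
\end{equation}

Shift $\hx_2$ to $-\infty$ in the first equality of \eqref{three}, and
$\hy_2$ to $-\infty$ in the second. We get
$U_1^\pm U_2^\pm=V_\pm d_1U_2^\pm V_\pm^{-1}$. The product $d_1d_2$
commutes with $V_\pm$, and we cancel it using \eqref{cov2}. What remains is
$$
\Psi_\pm(B)\Psi_\pm(A)=\Psi_\pm(A\boxplus B),
$$
with $(A,B)=(\hx_2,\hx_1+\hz_2)$ for $\Psi_+$ and
$(A,B)=(\hy_1,\hy_2+\hz_1)$ for $\Psi_-$. By Lemma \ref{Lexp}, $U$ has the
form \eqref{U}, and \eqref{cov2} becomes \eqref{weyl}.

Finally, let $U$ be given by \eqref{U} with any triple satisfying
\eqref{weyl}. By \eqref{exp},
\begin{align*}
\Delta_0U&=\ph(\hf+\hy_1)^{-1}d_1\cdot\ph(\hf+\hy_2)^{-1}\ph(\he+\hx_1)
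\cdot d_2\,\ph(\he+\hx_2),\\
U_1U_2&=\ph(\hf+\hy_1)^{-1}d_1\cdot\ph(\he+\hx_1)\ph(\hf+\hy_2)^{-1}
\cdot d_2\,\ph(\he+\hx_2).
\end{align*}
The operator $\Omega$ commutes with the two outer factors, and
$$
\Omega d_1=d_1\ph(\hx_1+\hy_2+\hh)^{-1},\qquad
d_2\Omega^{-1}=\ph(\hx_1+\hy_2-\hh)d_2 .
$$
So $\Delta U=U_1U_2$ is equivalent to \eqref{pent} with $s=\hx_1$ and
$t=\hy_2$. By continuity this is \eqref{pent} for all real $s,t$. The
triple is recovered from the limits $d,U^\pm$, so the correspondence is
bijective and preserves intertwiners. The last statement follows from
Theorem \ref{T1}.
\end{proof}

\section{The discrete series}

In this section we are in regime II, where $\beta=\mu=\cos\theta$ and
$\om-\om'=\sin\theta$. Consider the module \eqref{mod} with the spin
$a=-n\om''$ of \cite{F2}, so that $Z=(-q)^{-n}$. The scalar products
proposed there are, up to a constant,
\begin{equation}\label{Fad}
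\int_{\IM z\in I}\overline{f_1(z)}f_2(z)\,e^{i\pi(z^2-\bar z^2)}
\Phi(\bar z-z)\,d^2z,
\end{equation}
where, for imaginary $t$,
$$
\Phi(t)=\prod_{k=1}^{n-1}\Big|\sin\pi\frac{t+2k\om''}{2\om'}\Big|^2 .
$$
Here $I$ is one of the $n$ intervals into which the points
$\mu,2\mu,\ldots,(n-1)\mu$ cut the line. The kernel was found by shifting
$z$ and $\bar z$ independently under the integral, which neglects the
boundary of the domain.

Introduce the set of $n^2$ points
$$
\Lambda_n=\{j\om+l\om':\ j,l=1-n,3-n,\ldots,n-1\}.
$$
Its real points are $x_k=(n+1-2k)\sin\theta$, $k=1,\ldots,n$. Let $\cD_n$
consist of the functions in $\cD$ which vanish on $\Lambda_n$.

\begin{theorem}\label{T3}
Let $a=-n\om''$ with an integer $n\ge1$.

\textup{(a)} The space $\cD_n$ is a submodule of \eqref{mod}. With respect
to the scalar product
$$
\int_{\R}\overline{\chi_1(x)}\chi_2(x)W_n(x)dx,\qquad
W_n(x)=\prod_{k=1}^n\big|1-e^{-2\pi b(x-x_k)}\big|^{-2},
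$$
the closures of the generators are normal, satisfy $K^*=\tilde K$,
$E^*=\tilde E$, $F^*=\tilde F$, and form a representation unitarily
equivalent to $\pi_{n\sin\theta}$.

\textup{(b)} No other nontrivial irreducible unitary representation has the
same Casimir.

\textup{(c)} If $I$ is unbounded, no nonzero function of $\cD$ has finite
norm \eqref{Fad}. If $I$ is bounded, $E$ and $\tilde E$ are not formally
adjoint with respect to \eqref{Fad}, even on the submodule $\cD_n$.
\end{theorem}

\begin{proof}
(a) At the point $x=j\om+l\om'$ of $\Lambda_n$ we have
$e^{2\pi bx}=(-1)^{n-1}q^l$. So the coefficient of $\cE$ in \eqref{mod}
vanishes for $l=1-n$, and that of $\cF$ vanishes for $l=n-1$. These are
exactly the points which the respective shifts take out of $\Lambda_n$. The
duals are treated in the same way. Thus $\cD_n$ is a submodule.

By \eqref{fe} the function
$$
\frac{\ph(z-n\om')}{\ph(z+n\om')}=\prod_{k=1}^n(1+q^{n+1-2k}e^{2\pi bz})
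$$
has period $2\om$. We put $z=x\pm n\om$ and use
$e^{2\pi b\sin\theta}=-q^{-1}$ to get
$$
\frac{\ph(x+n\sin\theta)}{\ph(x+n\om'')}
=\frac{\ph(x-n\om'')}{\ph(x-n\sin\theta)}
=\prod_{k=1}^n\big(1-e^{2\pi b(x-x_k)}\big).
$$
It follows that $R_a=R_{n\sin\theta}$, and that $|m_a|^2=W_n$ on $\R$ for
the function \eqref{ma}.

The poles of $m_a$ are simple and lie at $j\om+l\om'$ with
$j,l=1-n,3-n,\ldots$. Those outside $\Lambda_n$ lie in $\IM z\ge\mu$. The
zeros lie in $\IM z\le-(n+1)\mu$. Write $\cD_n=p_n\cD$, where $p_n$ is a
polynomial with simple zeros at $\Lambda_n$ and no others. Then $p_nm_a$
satisfies the hypothesis of Lemma \ref{Lcore}. Since
$\Lambda_n=-\Lambda_n$, so does $p_nm_a/R_a$ after the reflection
$x\mapsto-x$.

Hence the isometry $\chi\mapsto m_a\chi$ carries $\cD_n$ onto a common core
for the operators $\cE,\cF$ of $\pi_{n\sin\theta}$ and their adjoints. It
intertwines the actions, as noted after \eqref{ma}. The image is also a
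core for $K$ and $K^*$, because $\cD$ is dense in $L_2$ with any
exponential weight.

(b) The Casimirs of $\pi_{a'}$ and $\pi_{n\sin\theta}$ agree only if
$a'=\pm n\sin\theta+ik/b$ with an integer $k$. Then $\IM a'=k\mu$, and
Theorem \ref{T1} forces $k=0$.

(c) By \eqref{subst} and the Plancherel formula, \eqref{Fad} equals
$\int\bar\chi_1\chi_2W_I\,dx$, where
$$
W_I(x)=\int_Ie^{4\pi xy}\Phi(-2iy)\,dy .
$$
We have $\Phi(-2iy)\ge1$ for large $|y|$. So for unbounded $I$ the weight
is infinite on a half-line, where a nonzero entire function cannot vanish
identically.

For bounded $I$ the ratio $r=W_I/W_n$ extends to an entire function of
exponential type. It is real on $\R$, vanishes at the points $x_k$, and is
not identically zero. In terms of $\psi=m_a\chi$ the scalar product is
$(\psi_1,r\psi_2)$. If $E$ and $\tilde E$ were formally adjoint on $\cD_n$,
then part (a) would give
$$
e^{2\pi bP}(r\psi)=r\,e^{2\pi bP}\psi,\qquad\psi\in m_a\cD_n .
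$$
So $r$ would have the period $ib$. Being real on $\R$, it would also have
the period $i\bar b$. An entire elliptic function is constant, and we have
a contradiction.
\end{proof}

\section{Conclusion}

The unitary dual has the same form in the two regimes. Following \cite{M},
assign to $\pi_a$ the weight $h=\mu^2+a^2$, and to the trivial
representation the weight $h=0$. Then each $h\ge0$ occurs exactly once, as
it does for the unitary lowest weight modules of the Virasoro algebra with
central charge $c=1+24\mu^2>1$.

The discrete series fits this correspondence. The spin $-n\om''$ has the
degenerate weight $(1-n^2)\mu^2$. The unitary submodule of Theorem \ref{T3}
has the weight $\mu^2+n^2\sin^2\theta$, which is larger by $n^2$, the level
of the Virasoro singular vector. A similar equivalence is known for
$\mathrm{SL}(2,\mathbb C)$ at the integer points \cite{GGV}.

Our classification concerns the representations which integrate to
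$\mathrm{SL}_b^+(2,\R)$. It makes no claim about generators of indefinite
sign, or about formally adjoint operators on domains which are not cores.

\begin{thebibliography}{99}

\bibitem{F1} L. D. Faddeev,
Modular double of a quantum group.
\textit{Math. Phys. Studies} \textbf{21} (2000), 149--156.

\bibitem{Sch} K. Schm\"udgen,
Operator representations of $U_q(\mathrm{sl}_2(\mathbb R))$.
\textit{Lett. Math. Phys.} \textbf{37} (1996), 211--222.

\bibitem{PT} B. Ponsot and J. Teschner,
Clebsch--Gordan and Racah--Wigner coefficients for a continuous series of
representations of $U_q(\mathrm{sl}(2,\mathbb R))$.
\textit{Commun. Math. Phys.} \textbf{224} (2001), 613--655.

\bibitem{KLS} S. Kharchev, D. Lebedev, and M. Semenov-Tian-Shansky,
Unitary representations of $U_q(\mathrm{sl}(2,\mathbb R))$, the modular
double, and the multiparticle $q$-deformed Toda chains.
\textit{Commun. Math. Phys.} \textbf{225} (2002), 573--609.

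\bibitem{F2} L. D. Faddeev,
Discrete series of representations for the modular double of the quantum
group $U_q(\mathrm{sl}(2,\mathbb R))$.
\textit{Funct. Anal. Appl.} \textbf{42} (2008), 330--335;
{\tt arXiv:0712.2747}.

\bibitem{M} D. Maz\'a\v{c},
Conformal field theory from automorphic forms on a quantum group.
{\tt arXiv:2611.06907}.

\bibitem{NT} I. Nidaiev and J. Teschner,
On the relation between the modular double of
$U_q(\mathrm{sl}(2,\mathbb R))$ and the quantum Teichm\"uller theory.
{\tt arXiv:1302.3454}.

\bibitem{Ip2} I. C. H. Ip,
Cluster realization of $U_q(\mathfrak g)$ and factorization of the
universal $R$-matrix. {\tt arXiv:1612.05641}.

\bibitem{W} S. L. Woronowicz,
Quantum exponential function.
\textit{Rev. Math. Phys.} \textbf{12} (2000), 873--920.

\bibitem{Ro} M. Rowicka-Kudlicka,
Unitary representations of the quantum ``$ax+b$'' group.
{\tt arXiv:math/0102151}.

\bibitem{PS} W. Pusz and P. M. So{\l}tan,
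Functional form of unitary representations of the quantum ``$az+b$'' group.
{\tt arXiv:math/0604613}.

\bibitem{PW} P. Podle\'s and S. L. Woronowicz,
Quantum deformation of Lorentz group.
\textit{Commun. Math. Phys.} \textbf{130} (1990), 381--431.

\bibitem{Me} T. G. Mertens,
Quantum exponentials for the modular double and applications in gravity
models. {\tt arXiv:2212.07696}.

\bibitem{FKV} L. D. Faddeev, R. M. Kashaev, and A. Yu. Volkov,
Strongly coupled quantum discrete Liouville theory. I: Algebraic approach
and duality. \textit{Commun. Math. Phys.} \textbf{219} (2001), 199--219;
{\tt arXiv:hep-th/0006156}.

\bibitem{Ip1} I. C. H. Ip,
Representation of the quantum plane, its quantum double and harmonic
analysis on $GL_q^+(2,\mathbb R)$. {\tt arXiv:1108.5365}.

\bibitem{DSSV} K. De Commer, G. Schrader, A. Shapiro, and C. Voigt,
Quantum $SL^+(N,\mathbb R)$ as a locally compact quantum group.
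Preprint (2025).

\bibitem{GGV} I. M. Gelfand, M. I. Graev, and N. Ya. Vilenkin,
\textit{Generalized Functions}, vol.~5. Academic Press, 1966.

\end{thebibliography}
\end{document}
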